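\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\M}{\mathcal{M}(\Omega)}
\newcommand{\X}{\mathfrak{X}_\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sz}{size}

\allowdisplaybreaks

\begin{document}

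\title[Optimal Bourgain-Delbaen representations]{On the optimal Bourgain-Delbaen representation of $\mathcal{L}_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46B07, 46B25, 46B26}
\keywords{Bourgain-Delbaen spaces, $\mathcal{L}_\infty$-spaces, Banach-Mazur distance, renormings, isomorphic $\ell_1$-preduals}

\begin{abstract}
We prove that every separable infinite dimensional $\mathcal{L}_{\infty,\lambda}$-space is $(2+\varepsilon)$-isomorphic to a Bourgain-Delbaen space, whatever the value of $\lambda$, and that it is also isomorphic to a Bourgain-Delbaen space whose extension operators have norm at most $\lambda+\varepsilon$. The constants $2$ and $\lambda$ are both optimal. With directed index sets, the first result holds in every density.
\end{abstract}

\maketitle

\section{Introduction}
The $\Li$-spaces of J. Lindenstrauss and A. Pe\l czy\'nski (\cite{LP}) are defined by a local condition involving a constant $\la$. When $\la$ can be taken arbitrarily close to one, a separable space of this kind is the closed union of a chain of isometric copies of the spaces $\ell_\infty^n$ (\cite{MP}, \cite{LL}). In 1980 J. Bourgain and F. Delbaen (\cite{BD}) obtained entirely different examples by linking the spaces $\ell_\infty^n$ with extension operators that are merely uniformly bounded. Their method is behind the solution of the scalar-plus-compact problem (\cite{AH}) and the universality of $\ell_1$ as a dual space (\cite{FOS}). S. A. Argyros, I. Gasparis and P. Motakis isolated a general notion of a Bourgain-Delbaen space and showed that, up to isomorphism, it covers all separable infinite dimensional $\Li$-spaces (\cite[Theorem 3.6]{AGM}).

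Two numbers measure the quality of such a representation. One is the distortion of the isomorphism. The other is the supremum of the norms of the extension operators, which we call the constant of the Bourgain-Delbaen space. The proof in \cite{AGM} goes through the isomorphic classification of the dual (\cite{LS}, \cite{S}) and a lemma from \cite{JRZ}, and neither number is estimated there. When the dual is non-separable, a large parameter in the proof of \cite[Lemma 3.2]{AGM} brings the distortion close to one. When the dual is separable, the argument bounds the distortion only in terms of the distance from the dual to $\ell_1$. For non-separable spaces no analogous representation was available, as is noted in \cite{Pa}.

We find the optimal bound for each of the two numbers. First, every separable infinite dimensional $\mathcal{L}_{\infty,\la}$-space is, for $0<\e\le1$, $(2+\e)$-isomorphic to a Bourgain-Delbaen space with constant at most $16\la/\e$. Separability can be dropped if the extension operators are indexed by a directed set (Theorem \ref{thm distortion}). On the other hand, there is a renorming of $c_0$ which is not $2$-isomorphic to any Bourgain-Delbaen space, and for which the order $1/\e$ is necessary (Theorem \ref{thm two}). Second, every separable infinite dimensional $\mathcal{L}_{\infty,\la}$-space is isomorphic to a Bourgain-Delbaen space with constant at most $(1+\e)\la$, the distortion depending on $\e$ alone (Theorem \ref{thm constant}). In both positive results it is enough that the bidual be $\la$-injective.

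The idea of adding an $\ell_1$-family to a norming family of functionals is taken from \cite[Lemmas 3.1 and 3.2]{AGM}. There the added functionals are singular to the norming ones. Here they are made independent by their size, and this is the source of the number $2$. The second result needs in addition a weighted renorming in which the space behaves almost as if it had $c_0$ as a direct summand, although it may not contain $c_0$.

In the last section we construct, for each $\la\ge1$, a Bourgain-Delbaen space $\X$ with constant $\la$ and dual isomorphic to $\ell_1$, which is not isomorphic to an $\mathcal{L}_{\infty,\mu}$-space for any $\mu<\la$ (Theorem \ref{thm example}). Hence the second result is sharp for every $\la$. In particular the constant, unlike the distortion, has no universal bound.

\section{Bourgain-Delbaen spaces and their constants}
All spaces are real. Two spaces are $D$-isomorphic if there is an isomorphism $T$ from one onto the other with $\|T\|\|T^{-1}\|\le D$. The image of an operator $T$ is denoted by $\im T$.

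\subsection{The projection constant of the bidual}
A Banach space is an $\mathcal{L}_{\infty,\la}$-space if each of its finite dimensional subspaces lies in a subspace $\la$-isomorphic to some $\ell_\infty^n$, and an $\Li$-space if this holds for some $\la$. A space $W$ is $\la$-injective if every operator $T$ into $W$ extends to any superspace of its domain with norm at most $\la\|T\|$. We set
\[
\pc(X)=\inf\{\la\ge1:\ X^{**}\text{ is $\la$-injective}\}.
\]

\begin{rmk}\label{classical}
We use the following classical facts (\cite{L}, \cite{LR}, \cite{JRZ}).
\begin{itemize}
\item[(i)] Every $\mathcal{L}_{\infty,\la}$-space satisfies $\pc(X)\le\la$, and $\pc(X)<\infty$ if and only if $X$ is an $\Li$-space.
\item[(ii)] (Local reflexivity.) For finite dimensional $E\subset X^{**}$, $F\subset X^*$ and $\de>0$ there is $T:E\to X$ with $\|T\|\le1+\de$ which fixes $E\cap X$ and satisfies $f(T\xi)=\langle\xi,f\rangle$ for $\xi\in E$, $f\in F$.
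\item[(iii)] Consequently, if $\la>\pc(X)$ and $E\subset F$ are finite dimensional spaces, every $T:E\to X$ extends to an operator $F\to X$ of norm at most $\la\|T\|$.
\end{itemize}
\end{rmk}

\begin{rmk}\label{measures}
Let $\Om=(B_{X^*},w^*)$. We regard $X$ as a subspace of $C(\Om)$ and the elements of $X^{**}$ as functions on $\Om$, and we denote by $\rho:\M\to X^*$ the restriction map. If $\la>\pc(X)$, there is $P:C(\Om)\to X^{**}$ with $\|P\|\le\la$ which fixes $X$. To such a $P$ we associate
\[
L=P^*|_{X^*}:X^*\to\M\qquad\text{and}\qquad\Pi=L\rho:\M\to\M.
\]
Both have norm at most $\la$, $\rho L=I$ and $\int\varphi\,d\Pi\nu=\langle P\varphi,\rho\nu\rangle$. Like every operator on an $L_1$-space, $\Pi$ has a modulus (\cite[IV.1.5]{Sch}). This is a positive operator $|\Pi|$ of the same norm, given for $\nu\ge0$ by $|\Pi|\nu=\sup\{|\Pi\nu'|:|\nu'|\le\nu\}$.
\end{rmk}

\begin{rmk}\label{intervals}
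For $h\ge0$ in $\M$, the order interval $[-h,h]$ is weakly compact and $\dist(u,[-h,h])=\|(|u|-h)^+\|$. If an infinite sequence $(u_n)_n$ satisfies $\|\sum a_nu_n\|\ge c\sum|a_n|$ for all finitely supported $(a_n)_n$, then $\sup_n\dist(u_n,[-h,h])\ge c$. Indeed, by Mazur's theorem any sequence in $[-h,h]$ has two disjointly supported convex combinations that are as close as we wish.
\end{rmk}

\subsection{Recognizing a Bourgain-Delbaen space}

\begin{dfn}
Let $\mathcal{D}$ be a directed partially ordered set, $(\Ga_q)_{q\in\mathcal{D}}$ a strictly increasing family of non-empty finite sets, $\Ga=\cup_q\Ga_q$, and $r_q:\ell_\infty(\Ga)\to\ell_\infty(\Ga_q)$ the restrictions. Suppose that the operators $i_q:\ell_\infty(\Ga_q)\to\ell_\infty(\Ga)$ satisfy
\[
r_qi_q=I,\qquad i_p=i_qr_qi_p\ \text{ for }p<q,\qquad C=\sup_q\|i_q\|<\infty.
\]
The closure of $\cup_q\im i_q$ is called a directed Bourgain-Delbaen space with constant $C$. If $\mathcal{D}=\N\cup\{0\}$, it is called a Bourgain-Delbaen space with constant $C$.
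\end{dfn}

The second notion is exactly that of \cite[Definition 2.5]{AGM}, by \cite[Proposition 2.12]{AGM}. In either case the spaces $\im i_q$ increase with $q$ and are $C$-isomorphic to $\ell_\infty(\Ga_q)$, so we obtain an $\mathcal{L}_{\infty,C+\de}$-space for every $\de>0$. Testing on extensions of sign vectors shows that the coordinate functionals satisfy
\begin{equation}\label{ell1}
\sum|a_\ga|\le C\left\|\sum a_\ga e_\ga^*\right\|.
\end{equation}

\begin{lem}\label{criterion}
Let $(\Ga_q)_q$ be as above, $U:X\to\ell_\infty(\Ga)$ an isomorphic embedding and $U_q=r_qU$. Let $j_q:\ell_\infty(\Ga_q)\to X$ be uniformly bounded operators with $U_qj_q=I$, whose images increase with $q$ and have dense union. Then $U[X]$ is a directed Bourgain-Delbaen space over $\mathcal{D}$ with constant $\sup_q\|Uj_q\|$.
\end{lem}

\begin{proof}
Set $i_q=Uj_q$. For $p<q$ the operator $j_qU_q$ fixes $\im j_q\supset\im j_p$, hence $i_qr_qi_p=Uj_qU_qj_p=i_p$. The other conditions are clear.
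\end{proof}

The next lemma is a variant of the device by which finite rank operators are turned into projections in \cite{JRZ}.

\begin{lem}\label{correction}
Let $F$ be a finite set and $V:X\to\ell_\infty(F)$, $B,R:\ell_\infty(F)\to X$ be operators. Assume that $BV$ fixes a subspace $E$ and that $\|VR-KI\|\le b<K$. Then there is $j:\ell_\infty(F)\to X$ with $Vj=I$, $E\subset\im j\subset\im B+\im R$ and
\[
\|j\|\le\|B\|+\frac{\|R\|}{K-b}\,(1+\|VB\|).
\]
\end{lem}

\begin{proof}
The operator $VR$ has an inverse of norm at most $1/(K-b)$. Set $j=B+R(VR)^{-1}(I-VB)$. Then $Vj=I$. For $x\in E$ we have $(I-VB)Vx=0$, and so $jVx=x$.
\end{proof}

\section{$\Li$-spaces are $(2+\e)$-isomorphic to Bourgain-Delbaen spaces}
We first find a large, almost isometric and almost contractively complemented $\ell_1$-family in the dual. For sequences this is the complemented version, due to P. N. Dowling, N. Randrianantoanina and B. Turett (\cite{DRT}), of the distortion theorem of R. C. James (\cite{J}). In the non-separable case, and only there, we use a disjointness argument in the manner of \cite{R} and the following theorem of R. Haydon (\cite{H}): a dual space of density $\kappa$ which is isomorphic to an infinite dimensional complemented subspace of an $L_1$-space contains $\ell_1(\kappa)$.

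\begin{lem}\label{james}
Let $X$ be an infinite dimensional $\Li$-space of density $\kappa$ and let $a>1$. There are $(x_\al^*)_{\al<\kappa}$ in $B_{X^*}$ and $S:c_0(\kappa)\to X^{**}$ with $\|S\|<a$ and $\langle Se_\beta,x_\al^*\rangle=\de_{\al\beta}$.
\end{lem}

\begin{proof}
Call an operator $T:c_0(\kappa)\to X^{**}$ admissible if $\|Te_\al\|\ge1$ for all $\al$. We first show that one exists. For countable $\kappa$ this holds because infinite dimensional injective spaces contain $c_0$ (\cite{P}).

Let $\kappa$ be uncountable and $L$ be as in Remark \ref{measures}. Haydon's theorem gives $c>0$ and $(u_\al)_{\al<\kappa}$ in $L[B_{X^*}]$ with $\|\sum a_\al u_\al\|\ge2c\sum|a_\al|$. By Remark \ref{intervals}, only finitely many $u_\al$ lie within $c$ of a given order interval. A band generated by fewer than $\kappa$ measures is the closed union of fewer than $\kappa$ order intervals, so some $u_\al$ has distance at least $c$ from it. Transfinite recursion therefore yields mutually singular measures $(v_\al)_{\al<\kappa}$ with $\|v_\al\|\ge c$, each $v_\al$ being a band component of some $u_{\beta(\al)}$. Let $\phi_\al$ be the band projection onto $L_1(|v_\al|)$ followed by a norm one functional that norms $v_\al$. Then $\|\sum a_\al\phi_\al\|\le\max|a_\al|$ and $\phi_\al(u_{\beta(\al)})\ge c$. Hence $Te_\al=c^{-1}L^*\phi_\al$ defines an admissible operator.

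Let $s\ge1$ be the infimum of the norms of admissible operators, and suppose that $s>1$. Take an admissible $T$ with $\|T\|=b^2$, $b<s$, and split $\kappa$ into $\kappa$ sets of cardinality $\kappa$. The $\al$'th set supports a vector $y_\al$ with $\|y_\al\|\le1$ and $\|Ty_\al\|\ge b$. Then $e_\al\mapsto Ty_\al/b$ is admissible and has norm at most $b$, which is absurd. Thus $s=1$.

For a small $\de>0$ take an admissible $T$ with $\|T\|<1+\de$, and $x_\al^*\in B_{X^*}$ with $\langle Te_\al,x_\al^*\rangle>1-\de$. Let $R=T^*|_{X^*}:X^*\to\ell_1(\kappa)$. Then $\|Rx_\al^*-e_\al\|\le3\de$, so the operator $W$ on $\ell_1(\kappa)$ with $We_\al=Rx_\al^*$ has an inverse of norm at most $(1-3\de)^{-1}$. We take $S=(W^{-1}R)^*|_{c_0(\kappa)}$.
\end{proof}

\begin{thm}\label{thm distortion}
Let $X$ be an infinite dimensional $\Li$-space and $0<\e\le1$. Then $X$ is $(2+\e)$-isomorphic to a directed Bourgain-Delbaen space with constant at most $16\pc(X)/\e$. If $X$ is separable, this space can be taken to be a Bourgain-Delbaen space.
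\end{thm}

\begin{proof}
Set $D=2+\e$. Choose $a>1$ and $\la>\pc(X)$ so that $K=D-a$ satisfies $K>a^2$ and
\begin{equation}\label{choice}
D\left(\la+\frac{a(1+D\la)}{K-a^2}\right)\le\frac{16\pc(X)}{\e}.
\end{equation}
This is possible because for $a=1$ and $\la=\pc(X)$ the left side is at most $15\pc(X)/\e$. Let $\kappa$, $(x_\al^*)_\al$ and $S$ be as in Lemma \ref{james}. If $X$ is separable, let $\mathcal{D}=\N\cup\{0\}$. Otherwise let $\mathcal{D}$ consist, as in \cite{LA}, of the finite subsets of $\kappa$ ordered by inclusion. Each $q\in\mathcal{D}$ has finitely many predecessors. Fix a dense family $(x_q)_{q\in\mathcal{D}}$ in $X$ and disjoint infinite subsets $(N_q)_{q\in\mathcal{D}}$ of $\kappa$.

We recursively construct disjoint non-empty finite sets $\De_q$, functionals $(f_\ga)_{\ga\in\De_q}$ and operators $j_q:\ell_\infty(\Ga_q)\to X$, where $\Ga_q=\cup_{p\le q}\De_p$. At stage $q$ consider the finite dimensional space
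\[
E_q=\R x_q+\sum_{p<q}\im j_p.
\]
Choose a finite set $\De_q\subset\{q\}\times\N$ and functionals $(g_\ga)_{\ga\in\De_q}$ of norm at most $a$, with $\max_\ga|g_\ga(x)|\ge\|x\|$ on $E_q$. Choose disjoint subsets $(A_\ga)_{\ga\in\De_q}$ of $N_q$ of cardinality $\dim E_q+1$. For each $\ga\in\De_q$ there is a combination $t_\ga=\sum_{\al\in A_\ga}b_\al x_\al^*$ with $\sum|b_\al|=1$ which vanishes on $E_q$. Set
\[
s_\ga=S\Big(\sum_{\al\in A_\ga}\sgn(b_\al)e_\al\Big),\qquad f_\ga=g_\ga+Kt_\ga,\qquad U_qx=(f_\ga(x))_{\ga\in\Ga_q}.
\]
Then $\|U_q\|\le D$, and $\|U_qx\|\ge\|x\|$ for $x\in E_q$. By Remark \ref{classical} (iii) there is $B:\ell_\infty(\Ga_q)\to X$ with $\|B\|\le\la$ such that $BU_q$ fixes $E_q$.

The families $(s_\ga)_{\ga\in\Ga_q}$ and $(t_\ga)_{\ga\in\Ga_q}$ are biorthogonal, and the map $u\mapsto\sum u(\ga)s_\ga$ on $\ell_\infty(\Ga_q)$ has norm less than $a$. Local reflexivity gives $R:\ell_\infty(\Ga_q)\to X$ with $\|R\|\le a$ and $t_\ga(Ru)=u(\ga)$ for $\ga\in\Ga_q$. Thus $\|U_qR-KI\|\le a^2$. Lemma \ref{correction} and \eqref{choice} provide $j_q$ with
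\[
U_qj_q=I,\qquad E_q\subset\im j_q,\qquad D\|j_q\|\le16\pc(X)/\e.
\]

The recursion is complete. The operator $Ux=(f_\ga(x))_{\ga\in\Ga}$ satisfies $\|x\|\le\|Ux\|\le D\|x\|$ for every $x=x_q$, hence for all $x\in X$. Lemma \ref{criterion} finishes the proof.
\end{proof}

\section{A renorming of $c_0$ is not $2$-isomorphic to any Bourgain-Delbaen space}
The lower bound comes from a rigidity property: for the spaces below, a representation with distortion close to $2$ already determines the dual norm up to that distortion.

\begin{lem}\label{rigidity}
Let $X=E\oplus_\infty c_0$ with $E$ finite dimensional. Suppose that $X$ is $D$-isomorphic to a directed Bourgain-Delbaen space with constant $C$, where $D\le2+1/(20C)$. Then $X^*$ is $D$-isomorphic to $\ell_1$.
\end{lem}

\begin{proof}
Set $\tau=1/(20C)\le1/20$. Normalize the isomorphism $U$ so that $\|U^{-1}\|\le1$ and $\|U\|\le D$. Let $f_\ga=U^*e_\ga^*$, let $Y$ be the closed span of these functionals, and define $N(\sum a_\ga f_\ga)=\sum|a_\ga|$. By \eqref{ell1}, $\|y\|\le DN(y)$ and $N(y)\le C\|y\|$ on $Y$.

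Fix $x\in X^*$. By the bipolar theorem and the separability of $X$, there is a sequence $(y_k)_k$ in $Y$ with $N(y_k)\le\|x\|$ and $y_k\to x$ in the weak$^*$ topology. Passing to a subsequence, the coefficients of $y_k$ converge coordinatewise to those of some $y\in Y$. Put $v_k=y_k-y$ and $z=x-y$. We may assume that $s=\lim N(v_k)$ and $b=\lim\|v_k-z\|$ exist. As $N$ is an $\ell_1$-norm,
\begin{equation}\label{split1}
\lim_kN(y'+v_k)=N(y')+s\quad(y'\in Y),\qquad\text{so}\qquad N(y)+s\le\|x\|.
\end{equation}
In $X^*=E^*\oplus_1\ell_1$ we have $\|x'+u_k\|-\|u_k\|\to\|x'\|$ for every $x'$ and every weak$^*$ null $(u_k)_k$. We apply this to $u_k=v_k-z=y_k-x$, with $x'=z$ and with $x'=x$, and obtain
\begin{equation}\label{split2}
\|z\|+b\le Ds,\qquad\|x\|+b\le D\|x\|.
\end{equation}

We claim that $Y=X^*$. If not, choose $x_0$ with $\dist(x_0,Y)=1$ and $\|x_0\|<1+\tau$. Let $n=\lfloor1/(3\tau)\rfloor$, so that $(1+\tau)^n<1.4$ and $n\ge17C/3$. For $j\le n$ we find $x_j\in x_0+Y$ with
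\[
\|x_j\|<(1+\tau)^{j+1},\qquad N(x_0-x_j)\ge j/2.
\]
Given $x_j$ with $j<n$, apply the previous paragraph to $x=x_j$. Both $z$ and $z-v_k$ lie in $x_0+Y$, so \eqref{split2} gives $s\ge2/D>0.97$, and it also gives $b\le(1+\tau)\|x_j\|$. By \eqref{split1}, $s-N(y)\ge2s-\|x_j\|>1/2$ and
\[
\lim_kN\big(x_0-(z-v_k)\big)=N(x_0-x_j+y)+s>(j+1)/2.
\]
Hence $x_{j+1}=z-v_k$ is as required for large $k$. In the end we get
\[
17C/6\le N(x_0-x_n)\le C(\|x_0\|+\|x_n\|)\le2.52\,C,
\]
a contradiction.

Now let $\beta=\sup\{N(x):\|x\|=1\}\le C$, and decompose an $x$ of norm one as above. Since $z\in Y$,
\[
2N(z)+s=N(z)+\lim_kN(v_k-z)\le\beta(\|z\|+b)\le\beta Ds\le(2\beta+1/20)s.
\]
Therefore $N(x)\le N(y)+N(z)\le(1-s)+s(\beta-19/40)$, where $0\le s\le1$. It follows that $\beta\le\max\{1,\beta-19/40\}$, i.e.\ $\beta\le1$. Thus $N\le\|\cdot\|\le DN$ on $X^*$.
\end{proof}

\begin{thm}\label{thm two}
There is a space $X$ isomorphic to $c_0$ with the following property. If $X$ is $D$-isomorphic to a Bourgain-Delbaen space with constant $C$, directed or not, then $D>2+1/(20C)$.
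\end{thm}

\begin{proof}
The projection constants of the spaces $\ell_2^n$ tend to infinity, so $X=\ell_2^n\oplus_\infty c_0$ has $\pc(X)>3$ for large $n$. Its dual is then not $3$-isomorphic to $\ell_1$, and Lemma \ref{rigidity} applies.
\end{proof}

\section{Separable $\mathcal{L}_{\infty,\la}$-spaces are isomorphic to Bourgain-Delbaen spaces with constant $\la+\e$}
To control the constant we use a quotient map onto $c_0$ in place of the family $(x_\al^*)_\al$. The constant obtained is then essentially $\pc$ of the kernel. Most of the work consists in arranging that $\pc$ hardly increases when we pass to the kernel. Throughout this section $X$ is a separable infinite dimensional $\Li$-space.

\subsection{Quotient maps onto $c_0$}
A \emph{split pair} for $X$ consists of an operator $Q:X\to c_0$, $Qx=(t_n(x))_{n\ge1}$, with $\|Q\|\le1$, and an operator $S:c_0\to X^{**}$ with $\langle Se_i,t_n\rangle=\de_{in}$. We identify $\ell_\infty^n$ with the span of $e_1,\ldots,e_n$ in $c_0$.

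\begin{lem}\label{pairs}
There is a split pair for $X$ with $\|S\|\le2$. For any split pair and any $\sigma>\|S\|$, the map $Q$ is onto, and for each $n$ there is $R:\ell_\infty^n\to X$ with $\|R\|\le\sigma$ and $QRu=u$.
\end{lem}

\begin{proof}
Apply Lemma \ref{james} with $a=2$ and pass to a weak$^*$ convergent subsequence of $(x_n^*)_n$. The functionals $t_n=(x_{2n}^*-x_{2n-1}^*)/2$ and the operator $e_n\mapsto S(e_{2n}-e_{2n-1})$ give the first statement.

For the second let $\|S\|<\sigma'<\sigma$. By local reflexivity, $S|_{\ell_\infty^n}$ is a pointwise weak$^*$ limit of a net of operators $R_\beta:\ell_\infty^n\to X$ of norm at most $\sigma'$. Then $QR_\beta u\to u$ weakly in $c_0$. By Mazur's theorem there are convex combinations $R'$ of the $R_\beta$ with $QR'$ arbitrarily close to the inclusion. So the closure of $Q[\sigma'B_X]$ contains $B_{c_0}$, and $Q$ is onto and open. The error $u-QR'u$ can now be removed by a perturbation of $R'$ of norm less than $\sigma-\sigma'$.
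\end{proof}

\begin{lem}\label{from kernel}
Let $(Q,S)$ be a split pair, $\sigma>\|S\|$, $\mu>\pc(\ker Q)$ and $K\ge22\sigma$. Then $X$ is $(K+2)$-isomorphic to a Bourgain-Delbaen space with constant at most $\mu(1+24\sigma/K)$.
\end{lem}

\begin{proof}
Set $\de=\sigma/K\le1/22$. As $Q$ is open, the vectors $x$ with $Qx$ finitely supported are dense. Inserting zeros in a dense sequence of such vectors, we get a dense sequence $(x_q)_{q\ge0}$ with $t_n(x_q)=0$ for $n>q$. We construct integers $0=n_{-1}<n_0<\cdots$, functionals $f_n$, and operators $j_q:\ell_\infty^{n_q}\to X$ with $t_nj_q=0$ for $n>n_q$. We put $j_{-1}=0$.

At stage $q$ let $E=\R x_q+\im j_{q-1}$. The functionals $t_n$, $n>n_{q-1}$, vanish on $E$. Choose $n_q$ and functionals $g_n$, $n_{q-1}<n\le n_q$, of norm at most $1+\de$ with $\max_n|g_n(x)|\ge\|x\|$ on $E$. Set $f_n=g_n+Kt_n$ and $U_qx=(f_n(x))_{n\le n_q}$. For $x\in E$,
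\[
\|x\|\le\|U_qx\|,\qquad K\|Qx\|\le\|U_qx\|+(1+\de)\|x\|\le3\|U_qx\|.
\]
Let $R:\ell_\infty^{n_q}\to X$ be given by Lemma \ref{pairs}. The map $U_qx\mapsto Qx$, $x\in E$, extends to $B_1:\ell_\infty^{n_q}\to\ell_\infty^{n_q}$ with $\|B_1\|\le3/K$. By Remark \ref{classical} (iii), the map $U_qx\mapsto x-RQx$, $x\in E$, extends to $B_0:\ell_\infty^{n_q}\to\ker Q$ with $\|B_0\|\le\mu(1+3\de)$. Put $B=B_0+RB_1$. Then $BU_q$ fixes $E$, $QB=B_1$ and
\[
\|B\|\le\mu(1+6\de),\qquad\|U_qB\|\le(1+\de)\|B\|+3\le7\mu.
\]
Also $\|U_qR-KI\|\le(1+\de)\sigma\le K/2$. Lemma \ref{correction} gives $j_q$ with $U_qj_q=I$, $E\subset\im j_q$, $t_nj_q=0$ for $n>n_q$, and $\|j_q\|\le\mu(1+22\de)$.

The operator $Ux=(f_n(x))_n$ satisfies $\|x\|\le\|Ux\|\le(K+2)\|x\|$. For $n\le n_q$ the functional $f_nj_q$ has norm one. For $n>n_q$ it equals $g_nj_q$, and so has norm at most $\mu(1+\de)(1+22\de)\le\mu(1+24\de)$. Apply Lemma \ref{criterion} with $\Ga_q=\{1,\ldots,n_q\}$.
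\end{proof}

The next lemma gives a good kernel when $S$ almost takes its values in $X$. If it did so exactly, $c_0$ would be complemented in $X$ and we would simply use the isomorphism of $c_0$ with its square.

\begin{lem}\label{shift}
Let $0<\eta<1/20$ and let $(Q,S)$ be a split pair with $\|S\|\le2$ and $\dist(Sy,X)\le\eta\|y\|$ for all $y\in c_0$. Then there is a norm $\|\cdot\|'$ on $X$ with $\frac15\|\cdot\|\le\|\cdot\|'\le5\|\cdot\|$, with respect to which there is a split pair $(Q',S')$ satisfying $\|S'\|\le50$ and $\pc(\ker Q',\|\cdot\|')\le\pc(X)/(1-20\eta)$.
\end{lem}

\begin{proof}
Let $Q_1x=(t_{2n-1}(x))_n$, $Q_2x=(t_{2n}(x))_n$ and $Z=\ker Q_1$. Since $Q_1$ is onto, $Z^{**}=\ker Q_1^{**}$. The weak$^*$ continuous extension $\hat S:\ell_\infty\to X^{**}$ of $S$ has norm at most $2$ and satisfies $Q^{**}\hat S=I$. Define
\[
\hat V:Z^{**}\to X^{**},\qquad\hat V\zeta=\zeta+\hat S(Q_2^{**}\zeta-Q^{**}\zeta).
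\]
If $Jy=(0,y_1,0,y_2,\ldots)$, substitution shows that $\xi\mapsto\xi+\hat S(JQ^{**}\xi-Q^{**}\xi)$ is a two-sided inverse of $\hat V$. Both maps have norm at most $5$. Let $V=\hat V|_Z$ and $\|z\|'=\|Vz\|$ for $z\in Z$. Then
\[
\dist(Vz,X)\le2\eta\|z\|\le10\eta\|z\|'.
\]

The operator $V^{**}:(Z,\|\cdot\|')^{**}\to X^{****}$ is an isometric embedding. Taking second adjoints of the composition of $V$ with the quotient map $X^{**}\to X^{**}/X$, we see that $\dist(V^{**}\zeta,X^{\perp\perp})\le10\eta\|\zeta\|'$, where $X^{\perp\perp}$ is taken in $X^{****}$. Let $r:X^{****}\to X^{**}$ be the restriction to $X^*$. It is contractive, it is isometric on $X^{\perp\perp}$, and $rV^{**}=\hat V$ by weak$^*$ continuity. Consequently
\[
(1-20\eta)\|\zeta\|'\le\|\hat V\zeta\|\le\|\zeta\|'\qquad(\zeta\in Z^{**}),
\]
and so $\pc(Z,\|\cdot\|')\le\pc(X)/(1-20\eta)$. Extend the norm to $X$ by $\|x\|'=\inf_{z\in Z}(\|z\|'+5\|x-z\|)$, and set $Q'=Q_1/5$ and $S'e_n=5Se_{2n-1}$.
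\end{proof}

\subsection{A weighted renorming}
We obtain the hypothesis of Lemma \ref{shift} by discounting the part of $\Om$ on which the functions $Sy$ are far from continuous. This must be done gradually, so as not to increase $\pc(X)$. We keep the notation of Remark \ref{measures}, and note that $\Om$ is now metrizable. Two measure theoretic lemmas are needed.

\begin{lem}\label{regular}
Let $W$ be a separable Banach space, $T:W\to X^{**}$ an operator and $m\in\M$ a positive measure. There are $T':W\to X^{**}$ with $\|T'\|\le\|T\|$, and increasing closed sets $H_l$ whose union $H$ has full $m$-measure, such that for every $v\in W$:
\begin{itemize}
\item[(i)] $T'v=Tv$ if $Tv\in X$,
\item[(ii)] $\langle T'v,\rho\nu\rangle=\langle Tv,\rho\nu\rangle$ whenever $\nu\ll m$,
\item[(iii)] $T'v|_{H_l}$ is continuous for each $l$, and $\langle T'v,\rho\nu\rangle=\int_HT'v\,d\nu$ for every $\nu\in\M$ concentrated on $H$.
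\end{itemize}
\end{lem}

\begin{proof}
For $\xi\in X^{**}$ define $[\xi]\in L_\infty(m)$ by $\int[\xi]h\,dm=\langle\xi,\rho(hm)\rangle$. The map $\xi\mapsto[\xi]$ is weak$^*$ to weak continuous into $L_2(m)$, and $[x]=x$ for $x\in X$. Let $(v_i)_i$ be dense in $W$ and contain a dense subset of $T^{-1}[X]$, and let $W_k$ be the span of $v_1,\ldots,v_k$. Local reflexivity and Mazur's theorem give $T_k:W_k\to X$ with $\|T_k\|\le(1+1/k)\|T\|$, which agrees with $T$ on $W_k\cap T^{-1}[X]$ and satisfies $\|T_kv_i-[Tv_i]\|_{L_2(m)}\le2^{-k}$ for $i\le k$.

Thus $T_kv_i\to[Tv_i]$ almost everywhere. By Egorov's theorem and regularity there are increasing closed sets $H_l$ with $m(\Om\setminus H_l)\to0$, on each of which every sequence $(T_kv_i)_k$ converges uniformly. For $v\in\cup_kW_k$ let $T'v$ be the weak$^*$ limit of $(T_kv)_k$ along a fixed free ultrafilter. For such $v$, (i) is clear, (ii) follows from dominated convergence, and (iii) from uniform and dominated convergence. The continuous extension of $T'$ to $W$ keeps these properties.
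\end{proof}

\begin{lem}\label{glue}
Let $(m_n)_{n\ge0}$ be positive measures on $\Om$ with $\limsup_nm_n(F)\le m_0(F)$ for all closed $F$. Let $(A_n)_{n\ge0}$ be closed sets with $m_n(\Om\setminus A_n)<\al$. Then there are closed $A_n'\subset A_n$ with $m_n(\Om\setminus A_n')<2\al$ such that $A_0'\cup\bigcup_{n>k}A_n'$ is closed for every $k\ge0$.
\end{lem}

\begin{proof}
Let $G_0=\Om$ and $G_l=\{\omega:\dist(\omega,A_0)\le1/l\}$ for $l\ge1$. The closure of $\Om\setminus G_l$ misses $A_0$, so $\limsup_nm_n(\Om\setminus G_l)<\al$ for each $l$. Hence there are integers $l(n)\to\infty$ with $m_n(\Om\setminus G_{l(n)})<\al$. Set $A_0'=A_0$ and $A_n'=A_n\cap G_{l(n)}$ for $n\ge1$.
\end{proof}

\begin{prp}\label{weight}
Let $\la>\pc(X)$ and $0<\eta<1$. There is a norm $|\cdot|$ on $X$ with $|\cdot|\le\|\cdot\|\le(4/\eta)|\cdot|$, with respect to which $X^{**}$ is $\la$-injective and there is a split pair $(Q,S)$ satisfying $\|S\|\le2$ and $\dist(Sy,X)\le\eta\|y\|$ for all $y\in c_0$.
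\end{prp}

\begin{proof}
Fix $\pc(X)<\la_0<\la$, an operator $P$ as in Remark \ref{measures} with $\|P\|\le\la_0$, and a split pair $(Q,S)$ with $\|S\|\le2$. Whenever we pass to a subsequence of $(t_n)_n$, we restrict $S$ accordingly and relabel. Set $M=4/\eta$. Choose an integer $N\ge2$ and $\de>0$ so that $\theta=M^{1/N}$ satisfies
\[
\theta\la_0+M\de\le\la,
\]
and put $c=2(1+2\la/\de)$ and $\al=c^{-N}$.

\emph{Step 1: control measures.} For $\nu\ge0$ let $\Sigma\nu=\sum_{j\ge0}(2\la)^{-j}|\Pi|^j\nu$. Then $\nu\le\Sigma\nu$, $\|\Sigma\nu\|\le2\|\nu\|$ and $|\Pi|\Sigma\nu\le2\la\Sigma\nu$. For $n\ge1$ let $m_n$ be the image under $\Sigma$ of the unit mass at $t_n\in\Om$. Pass to a subsequence so that $(m_n)_n$ has a weak$^*$ limit $m'$, and set $m_0=\Sigma m'$. The hypothesis of Lemma \ref{glue} on the measures holds, $m_n(\{t_n\})\ge1$ for $n\ge1$, and
\begin{equation}\label{invariance}
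|\Pi|m_n\le2\la m_n\qquad(n\ge0).
\end{equation}

Apply Lemma \ref{regular} to $P$ and to $S$ with $m=\sum_{n\ge0}2^{-n}m_n$, and replace them by the resulting operators. Intersecting, we may use the same sets $H_l$ and $H$ for both. The new $P$ still fixes $X$. The new $\Pi$ agrees with the old one on $L_1(m)$, so \eqref{invariance} persists. Each $t_n$ is an atom of $m$, so $(Q,S)$ is still a split pair.

We have $\sum_i|Se_i|\le2$ pointwise on $\Om$. Hence the matrix $(\int_H|Se_i|\,dm_n)_{n,i}$ has bounded row sums. Rosenthal's lemma (\cite{R}) states that such a non-negative matrix has an infinite principal submatrix whose off-diagonal row sums are uniformly as small as we wish. Discarding also finitely many indices to deal with $n=0$, we pass to a further subsequence with
\begin{equation}\label{rosenthal}
\sum_{i\ne n}\int_H|Se_i|\,dm_n<\al\eta/4\qquad(n\ge0).
\end{equation}

\emph{Step 2: a large set on which $S$ is close to $X$.} By \eqref{rosenthal} and regularity there are closed sets $A_n$, each inside some $H_l$, with $m_n(\Om\setminus A_n)<\al$ and $\sum_{i\ne n}|Se_i|\le\eta/4$ on $A_n$. Take $A_n'$ from Lemma \ref{glue} and let $F_0=\cup_{n\ge0}A_n'$. This is a closed subset of $H$ with $m_n(\Om\setminus F_0)<2\al$ for all $n$. We claim that for every finitely supported $y\in B_{c_0}$,
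\begin{equation}\label{close}
\text{there is }x\in2B_X\text{ with }|Sy-x|\le\eta\text{ pointwise on }F_0.
\end{equation}
Let $y\in\ell_\infty^k$, $F'=A_1'\cup\cdots\cup A_k'$ and $F''=A_0'\cup\bigcup_{n>k}A_n'$. Both sets are closed, $Sy|_{F'}$ is continuous, and $|Sy|\le\eta/4$ on $F''$. It suffices to find an element of norm at most $\eta/2$ in the convex set
\[
\big\{\big((x-Sy)|_{F'},\,x|_{F''}\big):\ x\in2B_X\big\}\subset C(F')\oplus_\infty C(F'').
\]
If there were none, the Hahn-Banach theorem would give measures $\nu'$ on $F'$ and $\nu''$ on $F''$ with $\|\nu'\|+\|\nu''\|=1$ and $\int(x-Sy)\,d\nu'+\int x\,d\nu''\ge\eta/2$ for all $x\in2B_X$. By Goldstine's theorem we may let $x$ tend weak$^*$ to $Sy$. Lemma \ref{regular} (iii) then yields $\int Sy\,d\nu''\ge\eta/2$, which is impossible.

\emph{Step 3: almost invariant sets.} We find closed sets $F_0\supset F_1\supset\cdots\supset F_{N-1}$ with $m_n(\Om\setminus F_j)<2c^j\al$ for all $n\ge0$, and
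\begin{equation}\label{leak}
|\Pi\nu|(\Om\setminus F_j)\le\de\|\nu\|\quad\text{whenever $\nu$ is concentrated on $F_{j+1}$}.
\end{equation}
Given $F_j$, let $(\varphi_i)_i$ be dense in $\{\varphi\in B_{C(\Om)}:\varphi|_{F_j}=0\}$, and consider the Borel function $h=\sup_i|P\varphi_i|$ on $H$. Fix $n$ and $k$. Partitioning $H$ according to the index at which $\max_{i\le k}|P\varphi_i|$ is attained, we find measures $\nu_1,\ldots,\nu_k$ with $\sum|\nu_i|\le m_n$ and
\[
\int_H\max_{i\le k}|P\varphi_i|\,dm_n=\sum_{i\le k}\int_HP\varphi_i\,d\nu_i=\sum_{i\le k}\int\varphi_i\,d\Pi\nu_i\le(|\Pi|m_n)(\Om\setminus F_j).
\]
By \eqref{invariance}, $\int_Hh\,dm_n\le2\la m_n(\Om\setminus F_j)$. So the complement of $F_j\cap\{h\le\de\}$ has $m_n$-measure less than $(1+2\la/\de)2c^j\al=c^{j+1}\al$. Regularity and Lemma \ref{glue} give a closed set $F_{j+1}\subset F_j\cap\{h\le\de\}$ with $m_n(\Om\setminus F_{j+1})<2c^{j+1}\al$ for all $n$. If $\nu$ is concentrated on $F_{j+1}$, then by Lemma \ref{regular} (iii)
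\[
|\Pi\nu|(\Om\setminus F_j)=\sup_i\int\varphi_i\,d\Pi\nu=\sup_i\int_HP\varphi_i\,d\nu\le\de\|\nu\|.
\]
This completes the construction. Since $m_n(\Om\setminus F_{N-1})<2/c<1$, every $t_n$ belongs to $F_{N-1}$.

\emph{Step 4: the norm.} Let $k(\omega)$ be the number of $j\in\{0,\ldots,N-1\}$ with $\omega\notin F_j$, and $w(\omega)=\theta^{k(\omega)}$. The function $w$ is lower semicontinuous, $1\le w\le M$, $w=1$ on $F_{N-1}$ and $w=M$ off $F_0$. Define
\[
\|\nu\|_w=\int w\,d|\nu|,\qquad|x|=\sup_{\omega\in\Om}\frac{|x(\omega)|}{w(\omega)}=\sup_{\|\nu\|_w\le1}\int x\,d\nu.
\]
The set $\{\nu:\|\nu\|_w\le1\}$ is convex and weak$^*$ compact. Hence its image under $\rho$ is the dual unit ball of $|\cdot|$.

Let $\nu$ be concentrated on $\{w=\theta^k\}$. If $k\ge N-1$, then $w\le\theta^{k+1}$ everywhere. If $k\le N-2$, then $\nu$ is concentrated on $F_{N-1-k}$ and $w\le\theta^{k+1}$ on $F_{N-2-k}$, so \eqref{leak} applies. In both cases
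\[
\|\Pi\nu\|_w\le(\theta^{k+1}\la_0+M\de)\|\nu\|\le\la\|\nu\|_w.
\]
Summing over the level sets of $w$, we get $\|\Pi\nu\|_w\le\la\|\nu\|_w$ for every $\nu$. Since $\Pi=L\rho$, the operator $L:(X,|\cdot|)^*\to(\M,\|\cdot\|_w)$ has norm at most $\la$. Thus the identity $\rho L$ of $(X,|\cdot|)^*$ factors with constant $\la$ through an $L_1$-space, and $(X,|\cdot|)^{**}$ is $\la$-injective.

As $w(t_n)=1$, the operator $Q$ still has norm at most one. As $|\cdot|\le\|\cdot\|$, the operator $S$ still has norm at most $2$. Finally, for $y$ and $x$ as in \eqref{close} and any $\nu\in\M$, Lemma \ref{regular} (iii) gives
\[
|\langle Sy-x,\rho\nu\rangle|\le\eta|\nu|(F_0)+4|\nu|(\Om\setminus F_0)\le\eta\|\nu\|_w.
\]
Hence $\dist(Sy,X)\le\eta$ in the new norm, and by density this holds for all $y\in B_{c_0}$.
\end{proof}

\begin{thm}\label{thm constant}
There is an absolute constant $A$ with the following property. For $0<\e\le1$, every separable infinite dimensional $\Li$-space $X$ is $A\e^{-2}$-isomorphic to a Bourgain-Delbaen space with constant at most $(1+\e)\pc(X)$. In particular, if $X$ is an $\mathcal{L}_{\infty,\la}$-space, this constant is at most $(1+\e)\la$.
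\end{thm}

\begin{proof}
Apply Proposition \ref{weight} with the parameters $(1+\e/8)\pc(X)$ and $\eta=\e/200$, and then Lemma \ref{shift}. Since $(1-20\eta)^{-1}<1+\e/8$, we obtain a space which is $(100/\eta)$-isomorphic to $X$ and has a split pair with $\|S\|\le50$ and $\pc(\ker Q)<\mu=(1+\e/8)^2\pc(X)$. Now apply Lemma \ref{from kernel} with $\sigma=51$ and $K=10^4/\e$. The resulting constant is at most $(1+\e/8)^3\pc(X)\le(1+\e)\pc(X)$, and the total distortion is at most $100(K+2)/\eta$.
\end{proof}

\section{A Bourgain-Delbaen space whose constant cannot be lowered by renorming}
The example is built from signed averages of successive functionals, subject to an admissibility condition in the style of \cite{T}.

\subsection{Definition of the space $\X$}
Fix $\la\ge1$ and put $\theta_m=\la/(m-1+\la)$ for $m\ge1$. We recursively define finite sets $\De_q$, $q\ge0$, with $\Ga_q=\cup_{p\le q}\De_p$ and $\Ga_{-1}=\varnothing$. Each $\ga\in\De_q$ receives an interval of integers $I_\ga$ with maximum $q$, a positive integer $\sz(\ga)$ and a functional $c_\ga^*$.

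The set $\De_q$ contains the element $\ga=(q)$, for which $I_\ga=\{q\}$, $\sz(\ga)=1$ and $c_\ga^*=0$. Its other elements are all tuples $\ga=(q,(\e_i,\ga_i)_{i=1}^m)$ with $m\ge1$, $\e_i=\pm1$, $\ga_i\in\Ga_{q-1}$,
\[
I_{\ga_1}<\cdots<I_{\ga_m}\qquad\text{and}\qquad\sum_{i=1}^m\sz(\ga_i)\le\min I_{\ga_1}.
\]
For such a tuple we set
\[
I_\ga=[\min I_{\ga_1},q],\qquad\sz(\ga)=1+\sum_{i=1}^m\sz(\ga_i),\qquad c_\ga^*=\theta_m\sum_{i=1}^m\e_ie_{\ga_i}^*.
\]
For $u\in\ell_\infty(\Ga_q)$ let $i_qu$ be the unique function $x$ on $\Ga$ which extends $u$ and satisfies $x(\ga)=c_\ga^*(x)$ for all $\ga\notin\Ga_q$. Clearly $r_qi_q=I$ and $i_p=i_qr_qi_p$ for $p<q$.

Let $\|u\|\le1$ and $x=i_qu$. Then $|x(\ga)|\le1$ if $\max I_\ga\le q$, and induction on $\max I_\ga$ shows that $x(\ga)=0$ if $\min I_\ga>q$. In any tuple, all but at most one of the $\ga_i$ fall under these two cases. Since $\theta_m(m-1+\la)=\la$, a second induction gives $|x(\ga)|\le\la$ for all $\ga$. We have thus defined a Bourgain-Delbaen space $\X$ with constant at most $\la$.

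\begin{rmk}\label{limits}
The functionals $c_\ga^*$ have norm at most $\la$. Testing on $\cup_q\im i_q$, we see that in the weak$^*$ topology of $\X^*$ we have $e_\ga^*-c_\ga^*\to0$ as $\max I_\ga\to\infty$, and $e_\ga^*\to0$ as $\min I_\ga\to\infty$.
\end{rmk}

\subsection{The main property of the space $\X$}
Let $X$ be a Banach space, $\mu>\pc(X)$, and let $L$ be as in Remark \ref{measures} with $\|L\|\le\mu$. For a bounded set $A\subset X^*$ we consider
\[
\chi(A)=\inf_{0\le h\in\M}\ \sup_{x^*\in A}\|(|Lx^*|-h)^+\|.
\]
This is the lattice form of F. S. De Blasi's measure of weak non-compactness (\cite{DB}), applied to $L[A]$. It is monotone and positively homogeneous.

\begin{lem}\label{closure}
For every bounded $A\subset X^*$ we have $\chi(\overline{A}^{w^*})\le\mu\chi(A)$.
\end{lem}

\begin{proof}
If $b>\chi(A)$, then $L[A]\subset[-h,h]+bB_{\M}$ for some $h\ge0$. Hence $A\subset\rho[-h,h]+bB_{X^*}$. The last set is weak$^*$ compact, so it contains $\overline{A}^{w^*}$. Its image under $L$ lies in $[-|\Pi|h,|\Pi|h]+\mu bB_{\M}$.
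\end{proof}

\begin{thm}\label{thm example}
For every $\la\ge1$ the space $\X$ is a Bourgain-Delbaen space with constant $\la$ which satisfies the following.
\begin{itemize}
\item[(i)] Its dual is isomorphic to $\ell_1$.
\item[(ii)] Every space $X$ isomorphic to $\X$ has $\pc(X)\ge\la$. Hence, for $\mu<\la$, the space $\X$ is isomorphic neither to an $\mathcal{L}_{\infty,\mu}$-space nor to a Bourgain-Delbaen space with constant $\mu$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\mathcal{K}_n$ be the weak$^*$ closure of $\{e_\ga^*:\sz(\ga)\le n\}$. By Remark \ref{limits} and compactness, each point of $\mathcal{K}_n$ is zero, is some $e_\ga^*$, or has the form $\theta_m\sum_{i=1}^m\e_iy_i^*$ with $m<n$ and $y_i^*\in\mathcal{K}_{n-1}$. By induction each $\mathcal{K}_n$ is countable. Since $\sz(\ga)\le1+\min I_\ga$, the weak$^*$ closure $\mathcal{K}$ of $\{e_\ga^*:\ga\in\Ga\}$ is contained in $\{0\}\cup\bigcup_n\mathcal{K}_n$, and so it is countable too. As $\X$ embeds in $C(\mathcal{K})$, its dual is separable. A separable dual of an infinite dimensional $\Li$-space is isomorphic to $\ell_1$ (\cite{LS}).

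(ii) Let $X$ be $\X$ with an equivalent norm, let $\mu>\pc(X)$, and define $\chi$ as above. Put
\[
A_{n,k}=\{e_\ga^*:\ \sz(\ga)\le n,\ \min I_\ga\ge k\},\qquad\chi_n=\inf_k\chi(A_{n,k})=\lim_k\chi(A_{n,k}).
\]
The sequence $(\chi_n)_n$ is bounded. Each $A_{1,k}$ is infinite and $L$ is an isomorphic embedding, so \eqref{ell1} and Remark \ref{intervals} give $\chi_1>0$. We shall prove that
\begin{equation}\label{growth}
m\theta_m\chi_n\le\mu\chi_{mn+1}\qquad(m,n\ge1).
\end{equation}

Fix $k\ge mn$. Let $B$ be the set of all sums $\sum_{i=1}^m\e_ie_{\ga_i}^*$ with $\e_i=\pm1$, $e_{\ga_i}^*\in A_{n,k}$ and $I_{\ga_1}<\cdots<I_{\ga_m}$. For each such sum, $(q,(\e_i,\ga_i)_{i=1}^m)$ belongs to $\De_q$ for all large $q$. By Remark \ref{limits}, $\theta_mB$ lies in the weak$^*$ closure of $A_{mn+1,k}$. Lemma \ref{closure} gives $\theta_m\chi(B)\le\mu\chi(A_{mn+1,k})$.

It remains to see that $\chi(B)\ge m\chi_n$. Let $b<\chi_n$ and $h_0\ge0$. Since $\chi(A_{n,k'})>b$ for all $k'$, we can successively choose $e_{\ga_i}^*\in A_{n,k}$ with $I_{\ga_1}<\cdots<I_{\ga_m}$ so that $u_i=Le_{\ga_i}^*$ and $h_i=h_{i-1}\vee|u_i|$ satisfy
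\[
\|h_i-h_{i-1}\|=\|(|u_i|-h_{i-1})^+\|>b.
\]
The norm is additive on positive measures, so $\|(\bigvee_i|u_i|-h_0)^+\|=\|h_m-h_0\|>mb$. The average of $|\sum_i\e_iu_i|$ over all signs dominates $\bigvee_i|u_i|$, and the function $u\mapsto\|(u-h_0)^+\|$ is convex and increasing. Hence $\|(|\sum_i\e_iu_i|-h_0)^+\|>mb$ for some choice of signs. This proves \eqref{growth}.

If $m\theta_m>\mu$ for some $m$, iterating \eqref{growth} from $n=1$ would make $(\chi_n)_n$ unbounded. Therefore $\mu\ge\lim_mm\theta_m=\la$, which proves (ii). In particular the constant of $\X$ is exactly $\la$.
\end{proof}

\begin{rmk}
For a separable infinite dimensional $\Li$-space $X$ consider three isomorphic invariants: the infimum of $\pc$ over all renormings of $X$, the infimum of those $\la$ for which $X$ is isomorphic to an $\mathcal{L}_{\infty,\la}$-space, and the infimum of the constants of the Bourgain-Delbaen spaces isomorphic to $X$. By Theorem \ref{thm constant} they coincide. By Theorem \ref{thm example} their common value can be any number in $[1,\infty)$.
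\end{rmk}

\begin{rmk}
Theorem \ref{thm two} shows that the bounds $2$ and $\la$ cannot in general be approached by one and the same representation. We do not know whether Theorem \ref{thm constant} has a directed version for non-separable spaces, or whether the constant $\pc(X)$ itself can always be attained when $\pc(X)>1$.
\end{rmk}

\end{document}
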